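\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[M\"{o}bius orthogonality along Piatetski-Shapiro numbers]{M\"{o}bius orthogonality of substitutions and interval exchanges along Piatetski-Shapiro numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every primitive morphic sequence, every automatic sequence, every linearly recurrent sequence and every natural coding of an interval exchange is orthogonal to the M\"{o}bius function when it is sampled along $\floor{n^c}$, provided that $c>1$ is close enough to $1$. In the uniquely ergodic case the sampled sequence, minus its mean, is orthogonal to all bounded multiplicative functions, and it is equidistributed when $n$ runs over the products of two primes. For weakly mixing substitutions it is generic for a Bernoulli measure. The proof uses no digit expansion. It shows that a large bilinear sum would force many of the numbers $(p/q)^c$ to be nearly algebraic.
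\end{abstract}

\maketitle

\section{Introduction}

A \textit{substitution} $\zeta$ replaces each letter of a finite alphabet by a word. For example, iterating $0\mapsto 0111$, $1\mapsto 0$ gives
$$
0,\qquad 0111,\qquad 0111000,\qquad 0111000011101110111,\qquad\ldots
$$
The limit sequence is a concatenation of the two words $\zeta^j(0)$ and $\zeta^j(1)$ for every $j$. This is the only kind of structure that we need. We say that a sequence $u(n)$, $n\ges0$, has \textit{uniform rank at most $d$} if for every sufficiently large $H$ there are at most $d$ words, with lengths in $[H,dH]$, such that $u$ is a suffix of an infinite concatenation of these words.

\begin{lemma}\label{examples}
The following sequences have finite uniform rank: automatic sequences, all points of the subshift of a primitive substitution, linearly recurrent sequences, and the natural coding of any orbit of any interval exchange transformation. If $x$ has uniform rank at most $d$, then every sequence $f(x(n),\ldots,x(n+r))$ has uniform rank at most $d^2$.
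\end{lemma}

All these sequences have zero entropy, so Sarnak's conjecture predicts that they are orthogonal to the M\"obius function $\mu$. M\"ullner~\cite{Mul} proved this for automatic sequences. Families of interval exchanges were treated by Bourgain~\cite{Bou}, Ferenczi and Mauduit~\cite{FM}, and Chaika and Eskin~\cite{CE}. Frantzikinakis and Host~\cite{FH} obtained the logarithmically averaged statement for all sequences of linear complexity.

The subsequence $u(\floor{n^c})$ poses a different problem, since it often has positive entropy. Zero entropy of $u$ gives no information about it: the sequence equal to $\mu(n)$ at $\floor{n^c}$ and to $0$ elsewhere has zero entropy. Building on work of Mauduit and Rivat~\cite{MR}, Deshouillers, Drmota and Morgenbesser~\cite{DDM} showed that automatic sequences keep their letter frequencies along $\floor{n^c}$ for $c<7/5$. For the Thue-Morse sequence, Spiegelhofer~\cite{Spi} reached $c<2$, M\"ullner and Spiegelhofer~\cite{MS} proved normality for $1<c<3/2$, and Shubin~\cite{Shu} obtained M\"obius orthogonality for $1<c<2$. The last paper is the closest to ours. See also~\cite{DMRS} for squares, \cite{DDMSS} for synchronizing automatic sequences, and~\cite{MuSh} for the level of distribution of automatic sets.

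These works depend on the arithmetic of digits. A block of digits of $n$ in base $q$ is read off from the fractional part of $n/q^j$. Drmota, M\"ullner and Spiegelhofer~\cite{DMS} use a similar description of the Zeckendorf digits, and they list sparse subsequences of general morphic sequences as a major open direction. No such description is available for the substitution above, whose eigenvalue $(1+\sqrt{13})/2$ is not a Pisot number, or for a typical interval exchange. Our main result covers all these cases.

\begin{theorem}\label{thm1}
For every $d$ there is $\eta=\eta(d)>0$ with the following property. If $u$ is a bounded complex sequence of uniform rank at most $d$ and $1<c\les1+\eta$, then
$$
\sum_{n\les N}\mu(n)\,u(\floor{n^c})\ll N\,\frac{(\log\log N)^2}{\log N}.
$$
\end{theorem}

We say that $u$ has \textit{uniform mean} $\bar u$ if its average over an interval tends to $\bar u$ as the length of the interval grows, uniformly in the position. This holds for sequences coming from a uniquely ergodic subshift, and in particular from a primitive substitution.

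\begin{theorem}\label{thm2}
Let $u$ and $c$ be as in Theorem~\ref{thm1}, and suppose that $u$ has uniform mean $\bar u$.

i) Uniformly over multiplicative functions $m$ with $|m|\les1$,
$$
\sum_{n\les N}m(n)\bigl(u(\floor{n^c})-\bar u\bigr)=o(N).
$$

ii) For every $k\ges2$, the average of $u(\floor{n^c})$ over the integers $n\les N$ with exactly $k$ prime factors tends to $\bar u$.
\end{theorem}

The next theorem shows how far the sampled sequences can be from deterministic ones.

\begin{theorem}\label{thm3}
Let $(\mathcal X,S,\nu)$ be the subshift of a primitive substitution with its invariant measure, and suppose that it is weakly mixing. There is $c_0>1$ such that for $1<c<c_0$, all $x\in\mathcal X$, all $r\ges0$ and all continuous $f_0,\ldots,f_r$,
$$
\frac1N\sum_{n\les N}\prod_{i=0}^r f_i\bigl(S^{\floor{(n+i)^c}}x\bigr)\longrightarrow\prod_{i=0}^r\int f_i\,d\nu .
$$
\end{theorem}

Thus each weakly mixing substitution gives M\"obius orthogonal sequences in which every word over the alphabet occurs with positive frequency.

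\begin{remark}
The number $\eta(d)$ is explicit but very small, see~\eqref{eta}. We do not recover the range $1<c<2$ known for the Thue-Morse sequence. We also do not prove the case $k=1$ of Theorem~\ref{thm2}, which would be a prime number theorem. The method uses $c>1$ and says nothing about $c=1$.
\end{remark}

\subsection{Sketch of the proof}

Assume $|u|\les1$ and $d\ges2$. For large $N$ put
$$
X=N^c,\qquad Q=N^{\eta},\qquad P_0=e^{(\log\log N)^2},\qquad \kappa=e^{-(\log\log N)^{3/2}}.
$$
Let $F(t)=u(\floor t)$, and define its local mean by
$$
F^\sharp(t)=\frac1\kappa\int_0^\kappa F(te^s)\,ds .
$$
Its derivative is at most $2/(\kappa t)$ in modulus. For real $x\in(N,2N]$ set $g(x)=F(x^c)-F^\sharp(x^c)$, and set $g(x)=0$ otherwise. Theorems~\ref{thm1} and~\ref{thm2} follow from a bilinear estimate.

\begin{proposition}\label{prop1}
Let $P_0\les P\les Q$ and $|\alpha_a|,|\beta_p|\les1$. For every $A>0$,
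$$
\sum_{P<p\les2P}\ \sum_{a\ges1}\alpha_a\beta_p\,g(ap)\ll N(\log N)^{-A}.
$$
\end{proposition}

As in the Daboussi-K\'atai-Bourgain-Sarnak-Ziegler criterion~\cite{Kat,BSZ}, we remove $\alpha_a$ by the Cauchy inequality. If $a$ were a real variable, the resulting expression could be handled by the Mellin transform, in the manner of Matom\"aki and Radziwi\l\l~\cite{MaRa}.

\begin{proposition}\label{prop2}
Under the same assumptions,
$$
\int_0^\infty\biggl|\sum_{P<p\les2P}\beta_p\,g(ap)\biggr|^2da\ll NP(\log N)^{-A}.
$$
\end{proposition}

The main work is to pass from the sum over $a$ to the integral.

\begin{proposition}\label{prop3}
Let $P_0\les P\les Q$, $A>0$, and let $q\in(P,2P]$ be prime. For all but $O(P^{2/3})$ primes $p\in(P,2P]$,
$$
\sum_{a\ges1}g(ap)\overline{g(aq)}=\int_0^\infty g(ap)\overline{g(aq)}\,da+O\Bigl(\frac NP(\log N)^{-A}\Bigr).
$$
\end{proposition}

The proof has three steps. Put $\lambda=(q/p)^c$. The function $F(t)\overline{F(\lambda t)}$ is built from overlaps of two words, and an overlap is described by its offset. If the sum differs from the integral, then many overlaps have a large Fourier coefficient at a frequency dictated by their position. This frequency drifts because $c>1$, while a given offset can serve only few frequencies. So locally very few offsets can occur.

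In the second step, equal offsets give approximate linear relations between the lengths of the words and the same lengths multiplied by $\lambda$. By comparing many exceptional primes we show that $(p/p_0)^c$ is very close to an eigenvalue of a rational matrix of bounded dimension.

The last step shows that this is possible for only few $p$. We use an auxiliary function, as in the proof of the six exponentials theorem~\cite{Lang} and in the work of Bombieri and Pila~\cite{BP}. The idea of discarding the pairs for which $(q/p)^c$ is too well approximable comes from~\cite{Shu}, where rational approximations are enough.

\subsection{Plan of the paper}

Section~\ref{sec_thm} derives Proposition~\ref{prop1} and Theorems~\ref{thm1} and~\ref{thm2} from the other two propositions. Proposition~\ref{prop2} is proved in Section~\ref{sec_mellin}, and Proposition~\ref{prop3} in Sections~\ref{sec_res}--\ref{sec_aux}. The last two sections contain the proofs of Theorem~\ref{thm3} and Lemma~\ref{examples}.

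\subsection{Notation}

We write $e(x)=e^{2\pi ix}$ and $\gamma=1/c$. The letters $p,q$ denote primes. Implied constants may depend on $u$, $d$, $c$ and $A$, and $N$ is large in terms of these.

A decomposition of $u$ into words cuts the half-line into intervals, which we call \textit{tiles}. The \textit{label} of a tile is the word that it carries.

We use the large sieve in the following form. If $w$ is supported on an interval of length $L$ and the real numbers $\xi_j$ are $\Delta$-separated, then
\begin{equation}\label{sieve}
\sum_j\Bigl|\int w(t)e(\xi_jt)\,dt\Bigr|^2\ll(L+\Delta^{-1})\int|w(t)|^2dt .
\end{equation}
This follows from Plancherel's theorem and the bound $|\phi(\xi)|^2\les\int(\Delta^{-1}|\phi|^2+2|\phi\phi'|)$, with the integral taken over the interval of length $\Delta$ centred at $\xi$. The other standard tools can be found in~\cite{IK}.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec_thm}

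By the Cauchy inequality, the squared modulus of the sum in Proposition~\ref{prop1} is
$$
\ll\frac NP\sum_{p,q}\beta_p\overline{\beta_q}\sum_ag(ap)\overline{g(aq)} .
$$
We apply Proposition~\ref{prop3} and then Proposition~\ref{prop2}. For the $O(P^{5/3})$ exceptional pairs, both the sum over $a$ and the integral are $O(N/P)$. We get the bound $N^2((\log N)^{-A}+P^{-1/3})$. Since $A$ is arbitrary and $P\ges P_0$, this proves Proposition~\ref{prop1}.

Let $\omega(n)$ be the number of distinct primes in $(P_0,Q]$ dividing $n$. Suppose that $m$, $m_1$, $m_2$ are bounded by $1$ and that $m(ap)=m_1(a)m_2(p)$ whenever $p\nmid a$. Only $O(N/P_0)$ integers up to $2N$ are divisible by the square of a prime above $P_0$. Hence Ramar\'e's identity gives
$$
\sum_{\omega(n)\ges1}m(n)g(n)=\sum_{P_0<p\les Q}\sum_a\frac{m_1(a)m_2(p)}{1+\omega(a)}\,g(ap)+O\Bigl(\frac N{P_0}\Bigr).
$$
Splitting the primes into dyadic ranges and using Proposition~\ref{prop1}, we obtain
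\begin{equation}\label{ramare}
\sum_nm(n)g(n)\ll\frac N{(\log N)^2}+\sum_{\substack{N<n\les2N\\ \omega(n)=0}}|m(n)| .
\end{equation}
By the upper bound sieve, the last sum is $\ll N\log P_0/\log Q$.

Take $m=\mu$. The function $F^\sharp(x^c)$ has total variation $O(1/\kappa)$ on $(N,2N]$. So partial summation and the prime number theorem with its classical error term give
$$
\sum_{N<n\les2N}\mu(n)F^\sharp(n^c)\ll N(\log N)^{-2}.
$$
We add this to~\eqref{ramare} and sum over dyadic intervals. This proves Theorem~\ref{thm1}.

If $u$ has uniform mean $\bar u$, then $g(n)=u(\floor{n^c})-\bar u+o(1)$ uniformly on $(N,2N]$. So~\eqref{ramare} gives part i) of Theorem~\ref{thm2}. For part ii), let $m$ be the indicator function of the integers with $k$ prime factors, counted with multiplicity. Such an integer in $(N,2N]$ with $\omega(n)=0$ is a product of at most $k-1$ primes up to $P_0$ and of an integer free of prime factors up to $Q$. Therefore the right side of~\eqref{ramare} is
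$$
\ll\frac N{\log N}(\log\log P_0)^{k-1}\ll_k\frac N{\log N}(\log\log\log N)^{k-1}.
$$
By Landau's theorem, $(N,2N]$ contains $\asymp_k N(\log\log N)^{k-1}/\log N$ integers with $k$ prime factors. As $k\ges2$, part ii) follows.

\section{Proof of Proposition~\ref{prop2}}\label{sec_mellin}

\begin{lemma}\label{mellin}
For any interval $I\subset[X,8X]$ and $|\tau|\ges1$,
$$
\int_IF(t)\,t^{-i\gamma\tau}\,\frac{dt}t\ll\min\bigl(|\tau|^{-1/11},\,X/|\tau|\bigr).
$$
\end{lemma}

\begin{proof}
The total variation of $F$ on $I$ is $O(X)$, so integration by parts gives the second bound. This implies the first one when $|\tau|\ges X^{11/10}$.

For smaller $\tau$ we decompose $u$ with $H=X|\tau|^{-2/3}$. The interval $I$ contains $O(|\tau|^{2/3})$ full tiles, and the rest of it contributes $O(H/X)$. On the tile with left endpoint $x$,
$$
t^{-1-i\gamma\tau}=x^{-1-i\gamma\tau}e^{-i\gamma\tau(t-x)/x}\bigl(1+O(|\tau|^{-1/3})\bigr).
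$$
The frequencies $\gamma\tau/x$ are separated by $\gg|\tau|H/X^2=|\tau|^{-1/3}/H$. We apply the Cauchy inequality and~\eqref{sieve} to the tiles of each label. The integral is then
$$
\ll|\tau|^{-1/3}+X^{-1}\bigl(|\tau|^{2/3}\cdot|\tau|^{1/3}H^2\bigr)^{1/2}\ll|\tau|^{-1/6}.\qedhere
$$
\end{proof}

Let $\tilde g(\tau)=\int g(x)x^{-i\tau}dx/x$ and $B(\tau)=\sum_p\beta_pp^{i\tau}$. The integrand in Proposition~\ref{prop2} vanishes unless $a\asymp N/P$. So by Plancherel's theorem it is enough to prove that
\begin{equation}\label{planch}
\int_{-\infty}^\infty|\tilde g(\tau)|^2\,\frac{|B(\tau)|^2}{P^2}\,d\tau\ll\delta,\qquad\delta=(\log N)^{-A}.
\end{equation}
With $I=(X,2^cX]$ we have
$$
\tilde g(\tau)=\frac\gamma\kappa\int_0^\kappa\biggl(\int_IF(t)t^{-i\gamma\tau}\frac{dt}t-e^{i\gamma\tau s}\int_{e^sI}F(t)t^{-i\gamma\tau}\frac{dt}t\biggr)ds .
$$
Hence $\tilde g$ obeys the bounds of Lemma~\ref{mellin}, and also $\tilde g(\tau)\ll\kappa(1+|\tau|)$. The ranges $|\tau|\les\kappa^{-1/3}$ and $|\tau|\ges X^3$ therefore contribute $O(\kappa+1/X)$ to~\eqref{planch}. The set where $|B(\tau)|\les\delta P$ contributes $O(\delta^2)$, because $\int|\tilde g|^2\ll1$.

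Let $\kappa^{-1/3}\les L\les X^3$ and $k=\lceil\log L/\log P\rceil$. The mean value theorem for Dirichlet polynomials gives
$$
\int_{-L}^L|B(\tau)|^{2k}d\tau\ll\bigl(L+(2P)^k\bigr)\,k!\,P^k\ll(2k)^kP^{2k}.
$$
So the set of $|\tau|\les L$ with $|B(\tau)|>\delta P$ has measure $O((2k/\delta^2)^k)$. This is at most $L^{o(1)}$, since $2k/\delta^2\les(\log N)^{O(1)}$ while $P$ and $L$ exceed every power of $\log N$. The part of this set with $|\tau|>L/2$ contributes $\ll L^{-2/11+o(1)}$ to~\eqref{planch}. The sum over dyadic $L$ is $O(\kappa^{1/20})$, which proves~\eqref{planch}.

\section{Proof of Proposition~\ref{prop3}: resonant overlaps}\label{sec_res}

Let $D=3d$, and let $C=C(D)\ges10$ be the constant of Lemma~\ref{aux} below. We fix
\begin{equation}\label{eta}
\eta=\bigl(1200\,CD^24^D\bigr)^{-1},\qquad T=Q^{50\cdot4^D},\qquad H=X^{1/3},\qquad\delta=(\log N)^{-A}.
\end{equation}
Then $H\ges T^{8CD^2}$ and $PN^{c-1}\les Q^2$.

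We need two nested decompositions of $u$. First cut $u$ into words with lengths in $[TH,dTH]$, and call the corresponding intervals \textit{blocks}. For each of the at most $d$ labels that occur in full, choose one block and cut it at the points of a decomposition of $u$ at scale $H$. Merge each incomplete end piece with its neighbour. Then subdivide all blocks with this label in the same way. We obtain tiles with at most $D$ labels and with lengths in $[H,2dH]$.

Fix $p$ and $q$. Put $\lambda=(q/p)^c\in[1/4,4]$ and $\Psi(a)=g(ap)\overline{g(aq)}$. Let
$$
K(a)=\sum_{|h|<M}\Bigl(1-\frac{|h|}M\Bigr)e(ha),\qquad M=\lceil Q^4\rceil,
$$
be the Fej\'er kernel. We claim that
\begin{equation}\label{fejer}
\sum_a\Psi(a)=\int\Psi(a)K(a)\,da+O\Bigl(\frac N{PQ}\Bigr).
\end{equation}
On $[-1/2,1/2]$ the kernel has mass $1$, of which $O(1/Q)$ lies outside $[-Q^{-3},Q^{-3}]$. A shift of $a$ by at most $Q^{-3}$ moves $(ap)^c$ and $(aq)^c$ by $O(1/Q)$. So it changes $\Psi(a)$ by $O(1/Q)$, unless $a$ is next to an end of the support or one of these two numbers is within $O(1/Q)$ of an integer. For $1\les h\les Q$ the second derivative test gives
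$$
\sum_{a\asymp N/P}e\bigl(h(ap)^c\bigr)\ll Q^{3/2}(N/P)^{1/2},
$$
and the same holds for $q$. By the Erd\H{o}s-Tur\'an inequality there are $O(N/(PQ))$ exceptional integers $a$. This proves~\eqref{fejer}.

We now use the variable $t=(ap)^c$. Then $da=\xi(t)\,dt$, where
\begin{equation}\label{xi}
\xi(t)=\frac{\gamma t^{\gamma-1}}p\asymp\frac N{PX},\qquad\frac1{Q^2X}\ll|\xi'(t)|\ll\frac1X .
\end{equation}
An \textit{overlap} is a nonempty interval $J=I\cap\lambda^{-1}I'$, where $I$ and $I'$ are tiles, such that $J$ and $\lambda J$ lie in $(X,2^cX]$. There are $O(X/H)$ overlaps. They cover the range of integration up to a set of measure $O(H)$. Let $t_J$ be the left endpoint of $J$. We call $J$ \textit{resonant} if
$$
\Bigl|\int_JG(t)\,e\bigl(h\xi(t_J)t\bigr)\,dt\Bigr|\ges HQ^{-5}
$$
for some $0<|h|<M$ and one of the four functions $G(t)=F(t)\overline{F(\lambda t)}$, $F(t)$, $\overline{F(\lambda t)}$, $1$.

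On an overlap, $F^\sharp(t)$ and $F^\sharp(\lambda t)$ are constant up to $O(H/(\kappa X))$. Also $\xi(t)=\xi(t_J)(1+O(H/X))$, and $ha-h\xi(t_J)t$ is constant up to $O(Q^4H^2/X)$. All these errors are $O(Q^{-5})$. Hence a non-resonant overlap contributes $O(\xi(X)H/Q)$ to $\int\Psi(K-1)\,da$. Since $K\ges0$, a resonant one contributes $O(\xi(X)|J|+1)$. If $E$ is the total length of the resonant overlaps, we conclude that
\begin{equation}\label{compare}
\sum_a\Psi(a)-\int\Psi(a)\,da\ll\frac NP\Bigl(\frac EX+\frac1Q\Bigr).
\end{equation}
Call $p$ \textit{bad} if $E\ges\delta X$. We have to show that there are $O(P^{2/3})$ bad primes.

If the tiles $I$ and $I'$ have left endpoints $x$ and $x'$, we call $x'-\lambda x$ the \textit{offset} of $J$. It is $O(H)$.

\begin{lemma}\label{few}
If $p$ is bad, there are two blocks with the following property. Their tiles form at least $\delta^2T$ overlaps which can be divided into at most $Q^{24}$ classes, so that offsets in one class differ by at most $1$.
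\end{lemma}

\begin{proof}
Classify the overlaps by the labels of $I$ and $I'$ and by the integer part of $Q^6$ times the offset. There are $O(Q^6H)$ classes. The function $F$ has total variation $O(H)$ on a tile. So within one class the functions $s\mapsto(G\mathbf 1_J)(x+s)$ differ by $O(HQ^{-6})$ in $L^1$.

By~\eqref{sieve}, the set where the Fourier transform of one of these functions exceeds $HQ^{-5}/2$ in modulus is covered by $O(Q^{10})$ intervals of length $1/H$. For each resonant $J$ in the class, one of these intervals contains $h\xi(t_J)$ for some $0<|h|<M$. Divide $(X,4X]$ into \textit{cells} of length $X/H$. By~\eqref{xi}, the points $t_J$ of the resonant overlaps of a given class lie in $O(Q^{10}\cdot Q^4\cdot Q^2)$ cells.

Thus $O(Q^{22}H)$ pairs consisting of a class and a cell come from resonant overlaps. Discard the cells that occur in more than $Q^{23}$ such pairs. There are $O(H/Q)$ of them, and the overlaps starting in them have total length $O(X/Q)$. So $\gg\delta X/H$ resonant overlaps remain.

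These are distributed among $O(X/(TH))$ pairs of blocks, and one pair receives $\gg\delta T$ of them. A block meets at most two cells, so these overlaps belong to at most $2Q^{23}$ classes.
\end{proof}

\section{Proof of Proposition~\ref{prop3}: algebraic ratios}\label{sec_alg}

We say that an algebraic number $z$ has \textit{size} at most $Y$ if all its conjugates have modulus at most $Y$ and $bz$ is an algebraic integer for some integer $1\les b\les Y$. The prime $q$ remains fixed.

\begin{lemma}\label{algebraic}
Every nonempty set $\mathcal P$ of bad primes has a subset $\mathcal P'$ with $|\mathcal P'|\ges|\mathcal P|(\log N)^{-O(1)}$ and with the following property. For all $p,p_0\in\mathcal P'$ there is an algebraic number $z$ of degree at most $D$ and size at most $T^{4D}$ such that
$$
\bigl|(p/p_0)^c-z\bigr|\les H^{-1/(2D)}.
$$
\end{lemma}

\begin{proof}
To each tile we attach the vector $v\in\Z^D$ which counts, label by label, the tiles before it in its block. Let $\ell$ be the linear form on $\Q^D$ whose coefficients are the lengths of the labels. Then $\ell(v)$ is the position of the tile in its block. Let $V_i$ be the set of vectors arising in a block with the $i$-th label, and let $V=\bigcup V_i$. We have $|V|\les d^2T$, and all coordinates lie in $[0,dT]$. Distinct $v,\tilde v\in V_i$ satisfy $|\ell(v-\tilde v)|\ges H$.

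Put $\delta_k=\delta^{2\cdot3^k}$, $Q_k=Q^{24\cdot2^k}$ and $\lambda_p=(q/p)^c$. A \textit{$k$-system} for $p$ is a set $\Gamma$, contained in some $V_i\times V_{i'}$ and partitioned into at most $Q_k$ classes, such that:

i) $|\Gamma|\ges\delta_kT$, and a vector occurs at most $10d$ times in each of the two coordinates;

ii) every difference $(w,w')$ of two elements of one class satisfies
\begin{equation}\label{relation}
|\ell(w')-\lambda_p\ell(w)|\les1 .
\end{equation}

We call these differences the \textit{generators} of $\Gamma$. The \textit{dimension} of $\Gamma$ is that of their span in $\Q^{2D}$. A tile takes part in at most $10d$ overlaps on either side, so by Lemma~\ref{few} every bad prime has a $0$-system.

Let $r_k(p)$ be the least dimension of a $k$-system for $p$. It lies in $[0,2D]$ and does not increase with $k$. So $r_k(p)=r_{k+1}(p)$ for some $k\les2D$. After passing to a positive proportion of $\mathcal P$, we may assume that $k$ is the same for all $p$. Choose a $k$-system $\Gamma_p$ of least dimension. Let $U_p,U_p'\subset\Q^D$ be the spans of the first and of the second coordinates of its generators.

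We claim that $U_p=U_{\tilde p}$ whenever $\Gamma_p$ and $\Gamma_{\tilde p}$ have at least $\delta_k^3T$ first coordinates in common. Keep the elements of $\Gamma_p$ whose first coordinate is a common one. To each common coordinate assign a class of $\Gamma_{\tilde p}$ in which it occurs, and refine the partition of $\Gamma_p$ accordingly. The result is a $(k+1)$-system for $p$. Its generators are generators of $\Gamma_p$, and their first coordinates lie in $U_{\tilde p}$. Since $r_{k+1}(p)=r_k(p)$, they span the same space as all generators of $\Gamma_p$. Hence $U_p\subset U_{\tilde p}$, and the claim follows by symmetry.

The first coordinates of $\Gamma_p$ form a subset of $V$ with $\gg\delta_kT$ elements. By the Cauchy inequality, among a sufficiently large multiple of $1/\delta_k$ such subsets there are two with $\gg\delta_k^2T$ common elements. So $U_p$ takes $O(1/\delta_k)$ values. The same argument applies to $U_p'$. We therefore find $\mathcal P'$, with $|\mathcal P'|\gg\delta_k^2|\mathcal P|$, on which $U_p=U$ and $U'_p=U'$ are constant.

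Let $p,p_0\in\mathcal P'$. As $Q_k\les T^{1/2}$, some class of $\Gamma_{p_0}$ has more than $10d$ elements. So $\Gamma_{p_0}$ has a generator $(v_1,v_1')$ with $|\ell(v_1)|\ges H$. Extend it to generators $(v_i,v_i')$ of $\Gamma_{p_0}$ such that the $v_i$ form a basis of $U$. Choose also generators $(w_j,w_j')$ of $\Gamma_p$ such that the $w_j'$ form a basis of $U'$. Write
$$
v_i'=\sum_jr_{ij}w_j',\qquad w_j=\sum_ls_{jl}v_l .
$$
By Cramer's rule, each of the matrices $(r_{ij})$ and $(s_{jl})$ has a common denominator and numerators that are $O(T^D)$. Let $\mathbf M$ be their product. It is a square matrix of dimension at most $D$, and its eigenvalues have size at most $T^{4D}$. By~\eqref{relation},
$$
\lambda_{p_0}\ell(v_i)=\sum_jr_{ij}\ell(w_j')+O(1)=\lambda_p\sum_l\mathbf M_{il}\,\ell(v_l)+O(T^D).
$$
Put $y=\lambda_{p_0}/\lambda_p=(p/p_0)^c$. The matrix $y\mathbf I-\mathbf M$ sends the vector $(\ell(v_i))_i$ to a vector of length $O(T^D)$. We multiply by the adjugate matrix and use $|\ell(v_1)|\ges H$. This gives
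$$
|\det(y\mathbf I-\mathbf M)|\les T^{5D^2}/H\les H^{-1/2}.
$$
Hence some eigenvalue of $\mathbf M$ is within $H^{-1/(2D)}$ of $y$.
\end{proof}

\section{Proof of Proposition~\ref{prop3}: the auxiliary function}\label{sec_aux}

In the next lemma it is essential that $C$ does not depend on $\log Y/\log P$, because our primes can be much smaller than any power of $Y$.

\begin{lemma}\label{aux}
For every $D\ges1$ there is $C=C(D)\ges10$ with the following property. Let $1<c\les1+1/C$, let $Y$ be large in terms of $c$ and $D$, and let $(\log Y)^C\les P\les Y$. Fix an integer $m_0\in[P,2P]$. Then there are at most $C\log Y$ integers $m$ with $|m-m_0|\les P^{1/2}$ such that
\begin{equation}\label{close}
|(m/m_0)^c-z|\les Y^{-C}
\end{equation}
for some algebraic $z$ of degree at most $D$ and size at most $Y$.
\end{lemma}

\begin{proof}
In this proof we put
$$
K=6D,\qquad J=12(K+2)^2,\qquad C=2J^2+2J+1,\qquad Z=Y^J,
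$$
$$
I=\floor{\frac{\log Z}{\log3P}},\qquad R=IJ,\qquad n=\floor{\frac R{K+2}} .
$$
Then $Z^{1/2}\les P^I\les(3P)^I\les Z$ and $R\les J^2\log Y$. The $R$ numbers $i+jc$ with $0\les i<I$ and $0\les j<J$ lie in $[0,2R]$. They are $(c-1)$-separated, since $0<J(c-1)\les1/2$. Consider the functions
$$
\Phi(s)=\sum_{i<I}\sum_{j<J}a_{ij}\,e^{(i+jc)s},\qquad a_{ij}\in\Z .
$$

There are more than $Z^R$ choices with $0\les a_{ij}\les Z$. For each of them the numbers $(2R)^{-k}\Phi^{(k)}(0)$ lie in $[0,RZ]$. We have $(RZ^{K+1}+1)^n\les Z^R$. So the box principle gives coefficients $|a_{ij}|\les Z$, not all zero, with
$$
|\Phi^{(k)}(0)|\les(2R)^kZ^{-K}\qquad(0\les k<n).
$$
Let $\mathcal I=[-2P^{-1/2},2P^{-1/2}]$. On $\mathcal I$ we have $2R|s|\les P^{-1/3}$. Moreover $n\ges IJ/(2K+4)$, so that $P^{-n/3}\les Z^{-K-2}$. Taylor's formula now gives
\begin{equation}\label{small}
|\Phi(s)|\les2Z^{-K}+2RZP^{-n/3}\les3Z^{-K}\qquad(s\in\mathcal I).
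\end{equation}

Suppose that $m$ satisfies~\eqref{close}, and let $s=\log(m/m_0)\in\mathcal I$. The number
$$
\theta=\sum_{i,j}a_{ij}(m/m_0)^iz^j
$$
differs from $\Phi(s)$ by at most $\varepsilon=Z^2Y^{-C}$. So $|\theta|\les4Z^{-K}$ by~\eqref{small}. It has degree at most $D$, and its conjugates have modulus at most $Z^3$. If $b\les Y$ is a denominator of $z$, then $m_0^Ib^J\les Z^2$ is a denominator of $\theta$. Taking the norm, we see that either $\theta=0$ or $|\theta|\ges Z^{-5D}$. As $K=6D$, we must have $\theta=0$. Therefore $|\Phi(s)|\les\varepsilon$.

Assume that there are $R$ such integers $m$. The corresponding points $s$ are $1/(3P)$-separated. By the mean value theorem for divided differences, for each $k<R$ there is a point of $\mathcal I$ at which $|\Phi^{(k)}|\les(6P)^k\varepsilon$. Let
$$
\mathcal N=\max_{k<R}\ (4R^2)^{-k}\max_{\mathcal I}|\Phi^{(k)}| .
$$
The operator $\prod_{i,j}(\partial-i-jc)$ annihilates $\Phi$, and its coefficient of $\partial^{R-k}$ has modulus at most $(2R^2)^k$. Hence $|\Phi^{(R)}|\les(4R^2)^R\mathcal N$ on $\mathcal I$. Integrating $\Phi^{(k+1)}$ from the point found above, we get
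$$
\mathcal N\les(6P)^R\varepsilon+4R^2|\mathcal I|\,\mathcal N .
$$
Since $4R^2|\mathcal I|\les1/2$, it follows that $\mathcal N\les2(6P)^R\varepsilon$.

Finally, apply to $\Phi$ the same operator with the factor of index $(i,j)$ omitted, and evaluate at $s=0$. This gives $|a_{ij}|(c-1)^R\les(6R^2)^R\mathcal N$. Thus
$$
|a_{ij}|\les P^{2R}\varepsilon\les Y^{2J^2+2J-C}<1
$$
for all $i,j$, which is a contradiction. So there are fewer than $R\les C\log Y$ such integers.
\end{proof}

We can now finish the proof of Proposition~\ref{prop3}. Let $\mathcal P$ be the set of bad primes in an interval of length $P^{1/2}$. If it is nonempty, take $\mathcal P'$ from Lemma~\ref{algebraic} and fix $p_0\in\mathcal P'$. We apply Lemma~\ref{aux} with $m_0=p_0$ and $Y=T^{4D}$. Its conditions hold because $\eta\les1/C$ and $P_0\les P\les Q$. By~\eqref{eta} we have $H^{-1/(2D)}\les Y^{-C}$. Hence $|\mathcal P'|\ll\log N$, and so $|\mathcal P|\les(\log N)^{O(1)}$.

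The total number of bad primes is therefore at most $P^{1/2}(\log N)^{O(1)}\ll P^{2/3}$. Together with~\eqref{compare}, this proves the proposition.

\section{Proof of Theorem~\ref{thm3}}

By Lemma~\ref{examples} and its proof, all points of $\mathcal X$ have uniform rank at most some $d$. We take $c_0=1+\eta(d)$. By approximation we may assume that each $f_i$ depends on finitely many coordinates. Constants may now depend on $r$ and on the $f_i$. It is enough to average over $n\in(N,2N]$.

Fix a large integer $L$. Let $\beta(t)$ be the number $ct^{1-\gamma}$ rounded down to a multiple of $1/L$, and put
$$
G(t)=\prod_{i=0}^rf_i\bigl(S^{\floor{t+i\beta(t)}}x\bigr).
$$
We have $(n+i)^c=n^c+i\beta(n^c)+O(1/L)$, and $n^c$ is equidistributed modulo $1$. So the product in the theorem equals $G(n^c)$ for all but $O(N/L)$ values of $n$.

We repeat the proof of~\eqref{compare} with $p=P=1$ and $\Psi(a)=G(a^c)$ on $(N,2N]$, using the tiles at scale $H$ in place of the overlaps. The function $\beta$ takes $O(LQ)$ values, and we discard the tiles on which it is not constant. On any other tile, $G$ jumps only at multiples of $1/L$. It is determined, up to translation, by $\beta$ and by the labels of this tile and the next one. This gives $O(LQ)$ classes. As in the proof of Lemma~\ref{few}, the resonant tiles of one class start in $O(Q^{16})$ cells. So the resonant tiles have total length $O(LQ^{17}X/H)=o(X)$, and
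$$
\sum_{N<n\les2N}G(n^c)=\int_N^{2N}G(a^c)\,da+o(N).
$$

Apart from the two extreme ones, the intervals on which $\beta(t)$ is constant have length $\asymp N/L$. Their number is $\asymp LN^{c-1}$, and on each of them $da/dt$ is constant up to a factor $1+o(1)$. The average of $G$ over such an interval is
\begin{equation}\label{multi}
\int_0^1\!\int_{\mathcal X}\prod_{i=0}^rf_i\circ S^{\floor{s+i\beta}}\,d\nu\,ds+o(1).
\end{equation}
To see this, choose $j$ so that the words $\zeta^j(\cdot)$ have length $\asymp N^{1/2}$. The integrand depends on $O(Q)$ consecutive letters. So up to $o(1)$ its average over a long factor depends only on the proportions in which these words occur there. By the Perron-Frobenius theorem, these proportions converge uniformly as the number of words grows (see~\cite[Chapter~5]{Que}).

Now fix $s$ and the fractional part of $\beta$, and let $b=\floor\beta$. The inner integral in~\eqref{multi} has the form $\int\prod_i\tilde f_i\circ S^{ib}\,d\nu$, where each $\tilde f_i$ is one of finitely many shifts of $f_i$. Furstenberg's theorem~\cite[Chapter~4]{Fur} states that in a weakly mixing system this tends to $\prod_i\int f_i\,d\nu$ as $b\to\infty$ outside a set of density zero. So the average in the theorem is $\prod_i\int f_i\,d\nu+O(1/L)+o(1)$. It remains to let $L\to\infty$.

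\section{Proof of Lemma~\ref{examples}}

For the last assertion, take $H>r$ and label each tile by its own word together with the word of the next tile.

An automatic sequence is a letter-to-letter image of a fixed point of a substitution $\zeta$ of constant length~\cite{AS}. Such a fixed point, and also any point of the subshift of a primitive substitution $\zeta$, is a suffix of a concatenation of the words $\zeta^j(\cdot)$ for every $j$. Their lengths are $\asymp\vartheta^j$ for some $\vartheta>1$. This settles the first two cases.

In an aperiodic linearly recurrent sequence, every factor $w$ has boundedly many return words, all of length $\asymp|w|$~\cite[Theorem~24]{DHS}. We cut the sequence at the occurrences of a prefix of suitable length. The eventually periodic case is clear.

Let $u$ code an orbit of an exchange of $r$ intervals, and assume that it is not eventually periodic. We use the following standard facts (see~\cite[Chapter~5]{CFS}). The points whose coding begins with a given word form an interval. There are at most $rn$ such words of length $n$, and fewer than $r$ of them have more than one extension to the right. A union of $m$ intervals splits into $O(m+r)$ intervals, on each of which the first return time to the union and the coding up to that time are constant.

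Take $n=\lceil3H\rceil$. Call a word of length $n$ a \textit{marker} if it has no period up to $H$ and is obtained by sliding the window one step from a word with several extensions. There are at most $r^2$ markers. Cut $u$ at their occurrences. By the last fact above, this produces $O_r(1)$ different pieces. Two occurrences of one marker are more than $H$ apart, so any $r^2$ consecutive pieces between markers have total length greater than $H$.

By the Fine-Wilf theorem, two words of length $n$ that have periods up to $H$ and share their first $n-1$ letters are equal. So every word of length $n$ has at most one successor that is not a marker. Between markers the window therefore moves deterministically through at most $rn$ words. Hence each piece, including the initial one, is a word of length at most $rn$ followed by a word with a period at most $rn$.

Join the pieces in groups of $r^2+1$. This gives $O_r(1)$ words longer than $H$. Inside each long periodic part, cut out as many copies as possible of a fixed power of the period with length in $[H,2rn]$, leaving at least $H$ letters at both ends. We obtain $O_r(1)$ words with lengths between $H$ and $O_r(H)$, as required.

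\end{document}
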